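\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=20mm,right=20mm]{geometry}
\usepackage{hyperref}

\newcommand{\rmH}{\mathrm{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\dt}{dt}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rsw}{rsw}
\DeclareMathOperator{\sw}{sw}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{thm}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
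\newtheorem{cor}[definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the Lefschetz theorem with modulus\\ in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ooe's Lefschetz theorem for the abelian fundamental group with modulus of a strictly semi-stable projective scheme. It rests on the fact that the closed fiber is a principal divisor, and it needs no induction, no characteristic forms and no Frobenius--Witt differentials. We show by an example that the ampleness hypothesis, as originally printed, needs a correction, and we prove the corrected theorem under a weaker hypothesis. We also show that the required degree of the hypersurface can be chosen independently of the modulus.
\end{abstract}

\section*{Introduction}

By Grothendieck's Lefschetz theorem \cite{SGA2}, a smooth projective variety of dimension at least three has the same fundamental group as a smooth hypersurface section. Esnault--Kindler \cite{EK16} extended this to tame covers of the complement of a simple normal crossing divisor. For wildly ramified abelian covers in characteristic $p$, Kerz--Saito \cite{KS14} obtained a Lefschetz theorem by bounding the ramification by a modulus $D$ and taking the hypersurface ample enough with respect to $D$. See Krishna--Majumder \cite{KM26} for recent Lefschetz theorems in that setting.

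Ooe \cite{O25b} treated the case of mixed characteristic. Let $K$ be a complete discrete valuation field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p>0$. Let $X$ be connected, projective and strictly semi-stable over $\calO_K$. Let $C=\sum C_j$ be a simple normal crossing divisor containing $X_k$, and let $D=\sum m_jC_j$ with all $m_j\ge1$. Let $Y$ be a hypersurface section transversal to $C$ as in Section~\ref{global}, and put $E=D|_Y$. The ampleness of $Y$ is measured by the conditions
\begin{equation}\label{van}
\begin{gathered}
\rmH^0(C_j,\Omega^1_X(\log C)(\Theta-Y)|_{C_j})=0,\\
\rmH^0(C_j,\calO_{C_j}(\Theta-Y))=0,\qquad \rmH^1(C_j,\calO_{C_j}(\Theta-2Y))=0,
\end{gathered}
\end{equation}
where $\Theta$ is a divisor supported on $C$. We prove Ooe's theorem in the following form.

\begin{thm}[Theorem \ref{main}]\label{A}
Suppose that \eqref{van} holds for $\Theta=D$ on every component $C_j$ of $X_k$. Then
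\[
\pi_1^{\ab}(Y,E)\lra\pi_1^{\ab}(X,D)
\]
is bijective for $\dim X_K\ge3$ and surjective for $\dim X_K=2$.
\end{thm}

The hypothesis calls for a comment. The notion of ``sufficiently ample'' in \cite[Definition 2.1]{O25b} asks for \eqref{van} for whole families of divisors $\Theta$, and for a further vanishing involving Frobenius--Witt differentials. However, it omits $\Theta=D$ on the components with $m_j\ge e+e'$, where $e$ is the absolute ramification index of $K$ and $e'=\lceil ep/(p-1)\rceil$. The omission is harmless unless such a $C_j$ meets a component $C_i$ of $X_k$ with $m_i>m_j+e'$. Outside this case, Theorem~\ref{main} contains \cite[Theorem 2.3]{O25b} exactly as printed. \emph{In this case the printed statement can fail} (Proposition~\ref{counter}), so we do not prove it verbatim. We prove it with the omitted condition restored, and we never use the Frobenius--Witt condition (Corollary~\ref{compare}).

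The argument of \cite{O25b} first treats a logarithmic version for characters of order $p^n$. It uses an upper bound for their Swan conductors, the relation between the conductors of $\chi$ and $p\chi$, an induction on $n$ and a descending induction on the modulus. A second argument, based on the integrality and specialization of characteristic forms, then gives the non-logarithmic statement.

We replace these steps by two remarks on a uniformizer $\pi$ of $K$. First, $X_k=\mathrm{div}(\pi)$, so the hypothesis for $D$ is also the hypothesis for every $D+aX_k$. Given a character, we take the least $a\ge0$ such that $D+aX_k$ bounds its Swan divisor, and we look at one component on which the bound is attained. Second, $d\log\pi$ splits the residue map globally. Hence the same hypothesis controls the residue of the refined Swan conductor, and this residue determines the non-logarithmic conductor. The method also gives a stronger statement for large degrees.

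\begin{thm}[Theorem \ref{uniform}]
Fix a projective embedding of $X$. There is an integer $d_0$, independent of $D$, such that the conclusion of Theorem \ref{A} holds for all $D$ as soon as $Y$ has degree at least $d_0$.
\end{thm}

Several ingredients are borrowed. Testing ramification on $Y$ by refined conductors and coherent vanishing goes back to \cite{KS14}. From \cite{O25b} we keep the application of \cite{EK16} to the generic fiber and Lemma~\ref{criteria}(1). The refined Swan conductor, its integrality and its specialization are due to Kato \cite{Ka89}. Describing the non-logarithmic conductor by a residue is also a known idea; see \cite{Bo02}, \cite{O25a} and, for Brauer groups, \cite{BN23}.

Section 1 collects the ramification theory that we use. Section 2 proves the two theorems. Section 3, on which these proofs do not depend, compares the hypotheses and gives the counterexample.

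\tableofcontents

\section{Ramification theory}
\subsection{Local theory}

Let $L$ be a henselian discrete valuation field of characteristic $0$, with uniformizer $\pi$ and residue field $F$ of characteristic $p$. Write $\widetilde L$ for the fraction field of the henselization of $\calO_L[T]_{(\pi)}$. We have $\Omega^1_F(\log)=\Omega^1_F\oplus F\,d\log\pi$, and $\res$ denotes the coefficient of $d\log \pi$. If $B$ is a henselian local ring of residue characteristic $p$ and $a\in B$, we write $[a]\in\rmH^1(B,\Z/p\Z)$ for the unique lift of the Artin--Schreier class of the reduction of $a$.

The Swan conductor $\sw\chi$ of $\chi\in\rmH^1(L,\Q/\Z)$ is the least $n\ge0$ for which the symbols $\{\chi,1+\pi^{n+1}z\}\in\Br\widetilde L$ vanish for all $z\in\calO_{\widetilde L}$.

\begin{thm}[{Kato \cite[\S\S5--6]{Ka89}; see also \cite[\S2]{BN23}}]\label{kato}
Let $n\ge1$ and $\sw\chi\le n$. There is a unique form $\omega=\sum_\nu \bar a_\nu\,d\log b_\nu\in\Omega^1_F(\log)$, where $a_\nu\in\calO_L$ and $b_\nu\in L^\times$, such that
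\begin{equation}\label{symbol}
\{\chi,1+\pi^nz\}=\sum_\nu\{[a_\nu z],b_\nu\}\quad\text{in }\Br M\qquad(z\in\calO_M)
\end{equation}
for $M=\widetilde L$. The right side does not depend on the expression chosen for $\omega$, and \eqref{symbol} holds for every henselian extension $M/L$ of ramification index one. Moreover, $\omega\ne0$ if and only if $\sw\chi=n$.
\end{thm}

The refined Swan conductor is $\rsw_n\chi=\pi^{-n}\omega$. By \eqref{symbol}, it commutes with extensions of ramification index one.

The total dimension $\dt\chi$ is the conductor of $\chi$ for the non-logarithmic filtration of Abbes--Saito. We use two facts about this integer. First,
\begin{equation}\label{ineq}
\sw\chi\le\dt\chi\le\sw\chi+1
\end{equation}
by \cite[Proposition 3.15]{AS02} and \cite[Theorem 1.3]{KS19}. Second, there is a henselian extension $L'/L$ of ramification index one with perfect residue field such that, for $m\ge1$,
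\begin{equation}\label{perfect}
\dt\chi\le m\iff\sw(\chi|_{L'})\le m-1.
\end{equation}
One takes a tangentially dominant extension; see \cite[Propositions 1.1.10, 1.1.12 and 4.2.4]{Sa23}, or the summary in \cite[\S2]{Sa20}.

\begin{lemma}\label{residue}
For $m\ge1$, we have $\dt\chi\le m$ if and only if $\sw\chi\le m$ and $\res(\rsw_m\chi)=0$.
\end{lemma}
\begin{proof}
By \eqref{ineq} we may assume $\sw\chi\le m$. As $L'$ has perfect residue field, we have $\rsw_m(\chi|_{L'})=\res(\rsw_m\chi)\,d\log\pi$. This vanishes exactly when $\sw(\chi|_{L'})\le m-1$. Now apply \eqref{perfect}.
\end{proof}

\subsection{Global theory}\label{global}

From now on we work in the setting of \cite[\S2]{O25b}. Let $K$, $X$, $C=\sum_{j\in I}C_j$ and $D=\sum_{j\in I} m_jC_j$ be as in the introduction, and let $\pi$ be a uniformizer of $K$. The hypersurface section $Y$ is assumed to be regular and $\calO_K$-flat, with $C|_Y$ a reduced simple normal crossing divisor and each $Y_j=Y\times_XC_j$ regular and irreducible. Put $U=X-C$ and $V=Y\cap U$. Let $J\subset I$ index the components of the closed fiber, so that
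\[
X_k=\sum_{j\in J}C_j=\mathrm{div}(\pi).
\]

Let $K_j$ and $K'_j$ be the henselian local fields of $X$ and $Y$ at the generic points of $C_j$ and $Y_j$. For $\chi\in\rmH^1(U,\Q/\Z)$, we write $\sw_j\chi$ and $\dt_j\chi$ for the conductors over $K_j$, and $\sw_j(\chi|_V)$ and $\dt_j(\chi|_V)$ for those over $K'_j$. For $j\notin J$ the residue characteristic is zero, so $\sw_j=0$ and $\dt_j\le1\le m_j$. Put $\Sw\chi=\sum_{j\in J}(\sw_j\chi)C_j$.

\begin{definition}[\cite{KS14}, \cite{O25b}]
Let $\fil_D\rmH^1(U)$ be the group of $\chi\in\rmH^1(U,\Q/\Z)$ with $\dt_j\chi\le m_j$ for all $j$, and put $\pi_1^{\ab}(X,D)=\Hom(\fil_D\rmH^1(U),\Q/\Z)$. The groups $\fil_E\rmH^1(V)$ and $\pi_1^{\ab}(Y,E)$ are defined likewise.
\end{definition}

For $j\in J$, put $\Omega_j=\Omega^1_X(\log C)|_{C_j}$ and $\Omega'_j=\Omega^1_Y(\log C|_Y)|_{Y_j}$, where the differentials are absolute. These sheaves are locally free. The global section $d\log\pi$ has residue $1$ along $C_j$, so
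\begin{equation}\label{split}
\Omega_j=\Omega^1_{C_j}\Bigl(\log\sum_{i\ne j}C_i\cap C_j\Bigr)\oplus\calO_{C_j}\,d\log\pi,
\end{equation}
and similarly for $\Omega'_j$. For a divisor $\Theta=\sum n_iC_i$, pullback of forms gives a map
\[
\rho_j(\Theta)\colon\rmH^0(C_j,\Omega_j(\Theta))\lra\rmH^0(Y_j,\Omega'_j(\Theta))
\]
that respects these decompositions.

Kato's integrality theorem \cite[Theorem 7.1, Proposition 7.3]{Ka89} states that, if $n=\sw_j\chi\ge1$, then $\rsw_n(\chi|_{K_j})$ extends to a global section of $\Omega_j(\Sw\chi)$. Hence, whenever $\Theta\ge\Sw\chi$ and $n_j\ge1$, there is a section
\[
\rsw_{\Theta,j}\chi\in\rmH^0(C_j,\Omega_j(\Theta))
\]
with generic value $\rsw_{n_j}(\chi|_{K_j})$. It is non-zero exactly when $\sw_j\chi=n_j$.

The next lemma is a form of Kato's specialization theorem \cite[Theorem 9.1]{Ka89}; compare \cite[Theorem 4.3.1]{KLS19}. We include a proof for completeness.

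\begin{lemma}\label{special}
Let $j\in J$, $\Theta\ge\Sw\chi$ and $n=n_j\ge1$. Then $\sw_j(\chi|_V)\le n$, and the generic value of $\rho_j(\Theta)(\rsw_{\Theta,j}\chi)$ is $\rsw_n(\chi|_{K'_j})$.
\end{lemma}
\begin{proof}
The local ring $A$ of $X$ at the generic point of $Y_j$ has regular parameters $\pi,t$, where $t$ defines $Y$. By integrality, $\pi^n\rsw_n(\chi|_{K_j})=\sum\bar a_\nu\,d\log b_\nu$ with $a_\nu\in A$ and $b_\nu\in A[1/\pi]^\times$. Let $B$ be the henselization of $A[T]$ at the prime $\frakm_AA[T]$, and let $M$ be the fraction field of the henselization of $B_{(\pi)}$.

The map $\Br B[1/\pi]\to\Br M$ is injective. Indeed, a class in its kernel extends over the point $(\pi)$ by excision. It then extends to $\Spec B$ by purity for regular schemes of dimension two \cite[Th\'eor\`eme 6.1]{Gr68}. Finally, $\Br B\to\Br M$ is the composite of injections
\[
\Br B\cong\Br(B/\pi)\hookrightarrow\Br\Frac(B/\pi)\cong\Br\calO_M\hookrightarrow\Br M .
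\]
Thus \eqref{symbol} holds in $\Br B[1/\pi]$ for all $z\in B$. Reduce it modulo $t$, noting that $B/t$ is the valuation ring of $\widetilde{K'_j}$. Taking $z\in\pi B$ gives $\sw_j(\chi|_V)\le n$, and the uniqueness in Theorem~\ref{kato} gives the rest.
\end{proof}

By Lemmas \ref{residue} and \ref{special} with $\Theta=D$, restriction sends $\fil_D\rmH^1(U)$ into $\fil_E\rmH^1(V)$. Its dual is the natural map $\pi_1^{\ab}(Y,E)\to\pi_1^{\ab}(X,D)$.

\section{Main Theorem}
\subsection{The Lefschetz theorem}

Let $D_v=\sum_{j\in J}m_jC_j$ be the vertical part of $D$.

\begin{definition}
We call $Y$ adapted to $D$ if $\rho_j(D_v)$ is injective for every $j\in J$.
\end{definition}

\begin{lemma}\label{criteria}
Let $j\in J$, and let $\Theta,\Theta'$ be divisors supported on $C$.

\textup{(1)} If \eqref{van} holds, then $\rho_j(\Theta)$ is injective.

\textup{(2)} Suppose that $\Theta'\le\Theta+aX_k$ near $C_j$ for some $a\in\Z$, with equal coefficients at $C_j$. If $\rho_j(\Theta)$ is injective, then so is $\rho_j(\Theta')$.

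In particular, $Y$ is adapted to $D$ under the hypothesis of Theorem \ref{A}.
\end{lemma}
\begin{proof}
(1) The map $\rho_j(\Theta)$ is induced by $\Omega_j(\Theta)\to\Omega_j(\Theta)|_{Y_j}\to\Omega'_j(\Theta)$. The kernels of these two arrows are $\Omega_j(\Theta-Y)$ and $\calO_{Y_j}(\Theta-Y)=\calO_{C_j}(\Theta-Y)/\calO_{C_j}(\Theta-2Y)$. By \eqref{van}, neither has a non-zero global section.

(2) Multiplication by $\pi^a$ embeds $\Omega_j(\Theta')$ in $\Omega_j(\Theta)$ and commutes with pullback to $Y_j$.
\end{proof}

\begin{thm}\label{main}
If $Y$ is adapted to $D$, then $\pi_1^{\ab}(Y,E)\to\pi_1^{\ab}(X,D)$ is bijective for $\dim X_K\ge3$ and surjective for $\dim X_K=2$.
\end{thm}

\begin{lemma}\label{key}
Let $\chi\in\rmH^1(U,\Q/\Z)$ and $\Theta=\sum n_iC_i\ge\Sw\chi$. Let $j\in J$ satisfy $n_j=\sw_j\chi\ge1$. If $\rho_j(\Theta)$ is injective, then $\sw_j(\chi|_V)=\sw_j\chi$ and $\dt_j(\chi|_V)=\dt_j\chi$.
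\end{lemma}
\begin{proof}
Write $\rsw_{\Theta,j}\chi=\alpha+\beta\,d\log\pi$ according to \eqref{split}. This section is non-zero, hence so is its pullback. By Lemma~\ref{special}, we get $\sw_j(\chi|_V)=n_j$. Injectivity applied to the section $\beta\,d\log\pi$ shows that $\beta|_{Y_j}=0$ if and only if $\beta=0$. By \eqref{ineq} and Lemma~\ref{residue}, both total dimensions equal $n_j$ if $\beta=0$, and both equal $n_j+1$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider a smooth connected projective variety with a simple normal crossing divisor, and a transversal smooth hypersurface section. By \cite[Theorem 1.1]{EK16} and \cite[Expos\'e X, Exemple 2.2]{SGA2}, the map between the tame fundamental groups of the complements of the divisor is surjective if the variety has dimension $2$, and bijective if it has dimension at least $3$. We apply this to $(X_K,C_K,Y_K)$, where every cover is tame. Since $C\supset X_k$, it follows that
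\begin{equation}\label{tame}
\rmH^1(U,\Q/\Z)\lra\rmH^1(V,\Q/\Z)
\end{equation}
is injective for $\dim X_K=2$ and bijective for $\dim X_K\ge3$. By duality, it remains to show that $\chi\notin\fil_D\rmH^1(U)$ implies $\chi|_V\notin\fil_E\rmH^1(V)$.

Let $a\ge0$ be the least integer with $\Sw\chi\le D_v+aX_k$. There is $j\in J$ with
\[
\sw_j\chi=m_j+a\qquad\text{and}\qquad\dt_j\chi>m_j .
\]
Indeed, if $a>0$, minimality gives a $j$ satisfying the equality, and the inequality follows from \eqref{ineq}. If $a=0$, the assumption on $\chi$ gives a $j$ satisfying the inequality, and the equality follows from \eqref{ineq}. The map $\rho_j(D_v+aX_k)$ is injective by Lemma~\ref{criteria}(2). Hence Lemma~\ref{key} gives $\dt_j(\chi|_V)=\dt_j\chi>m_j$.
\end{proof}

\subsection{Independence of the modulus}

In this subsection we assume $\dim X_K\ge2$ and fix a very ample sheaf $\calO_X(1)$.

\begin{thm}\label{uniform}
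There is an integer $d_0$, depending only on $(X,C,\calO_X(1))$, such that the conclusion of Theorem \ref{main} holds for every $D$ and every $Y$ as in Section \ref{global} of degree at least $d_0$.
\end{thm}

\begin{lemma}\label{bounded}
There is an integer $b$ such that $\sw_i\chi-\sw_j\chi\le b$ for all $i,j\in J$ and all $\chi\in\rmH^1(U,\Q/\Z)$.
\end{lemma}
\begin{proof}
We use the familiar summation over the dual graph of $X_k$. For $i\ne j$ in $J$, let $d_{ij}=d_{ji}\ge0$ be the degree of $C_i\cap C_j$. Choose $s\ge0$ such that each $\Omega_j$ embeds in a direct sum of copies of $\calO_{C_j}(s)$, and put $c=s\max_{j\in J}\deg C_j$.

Write $r_j=\sw_j\chi$. If $r_j\ge1$, the refined Swan conductor yields a non-zero section of $\calO_{C_j}(\Sw\chi)\otimes\calO_{C_j}(s)$, so this line bundle has non-negative degree. As $\Sw\chi$ is linearly equivalent to $\Sw\chi-r_jX_k$, we obtain
\[
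\sum_{i\in J,\ i\ne j}(r_j-r_i)d_{ij}\le c .
\]
This is trivially true for $r_j=0$ as well.

Let $r'<r$ be consecutive values of the family $(r_j)$, and sum the inequality over $S=\{j\in J\mid r_j\ge r\}$. The terms with $i\in S$ cancel, so
\[
(r-r')\sum_{j\in S,\ i\in J-S}d_{ij}\le c|J| .
\]
The last sum is at least $1$ because $X_k$ is connected. So $b=c|J|^2$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Each $C_j$ with $j\in J$ is smooth and projective of dimension at least $2$. By Serre duality and Serre vanishing, there is $d_0$ such that, when $Y$ has degree at least $d_0$, \eqref{van} holds for all $j\in J$ and the finitely many $\Theta$ with $0\le\Theta\le bX_k$. By Lemma~\ref{bounded}, every $\Sw\chi$ differs from such a $\Theta$ by a multiple of $X_k$. So $\rho_j(\Sw\chi)$ is injective by Lemma~\ref{criteria}. If $\dt_j\chi>m_j$, then $\sw_j\chi\ge1$, and Lemma~\ref{key} gives $\dt_j(\chi|_V)>m_j$. We conclude by \eqref{tame} as before.
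\end{proof}

\section{The ampleness condition}
\subsection{Comparison of the hypotheses}

Let $e$ and $e'$ be as in the introduction. Let $\widetilde D\ge D$ be obtained from $D$ by replacing $m_j$ with $\max(m_j,e+e')$ for $j\in J$. In \cite[Definition 2.1]{O25b}, $Y$ is called sufficiently ample for $(X,D)$ under the following three conditions.
\begin{itemize}
\item[(O1)] \eqref{van} holds for all $j\in J$ and $0\le\Theta\le e'X_k$.
\item[(O2)] \eqref{van} holds for all $j\in J$ with $m_j<e+e'$ and all $0\le\Theta\le\widetilde D$.
\item[(O3)] For $j\in J$ with $p\mid m_j$, a certain twist of the sheaf of Frobenius--Witt differentials has no non-zero section on $C_j$.
\end{itemize}
Call $j\in J$ \emph{exceptional} if $m_j\ge e+e'$ and $C_j$ meets some $C_i$, $i\in J$, with $m_i>m_j+e'$.

The induction in the proof of \cite[Theorem 2.6]{O25b} passes from a modulus $D$ to $D-eX_k$, but (O2) is not inherited under this operation. There are two evident repairs. One can drop the restriction $m_j<e+e'$ from (O2). Or one can impose the definition on all the lowered moduli $D^{(a)}$, $a\ge0$, obtained by replacing $m_j$ with $\max(m_j-ae,1)$ for $j\in J$. Theorem~\ref{main} covers both.

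\begin{cor}\label{compare}
The hypersurface $Y$ is adapted to $D$, and so the conclusion of Theorem \ref{main} holds, in each of the following cases.

\textup{(1)} \textup{(O1)} and \textup{(O2)} hold, and \eqref{van} holds for $\Theta=D$ at each exceptional $j$, if there is any.

\textup{(2)} \textup{(O2)} holds without the restriction $m_j<e+e'$.

\textup{(3)} \textup{(O2)} holds for every $D^{(a)}$.
\end{cor}
\begin{proof}
For each $j\in J$ we name a divisor $\Theta$ satisfying \eqref{van} to which Lemma~\ref{criteria} applies with $\Theta'=D_v$. In case (1), take $\Theta=D$ if $m_j<e+e'$ or $j$ is exceptional. Otherwise take $\Theta=e'(X_k-C_j)$, for which $D_v\le\Theta+m_jX_k$ near $C_j$. In case (2), take $\Theta=D$. In case (3), choose $a$ with $1\le m_j-ae\le e$ and take $\Theta=D^{(a)}$, for which $D_v\le\Theta+aeX_k$.
\end{proof}

\subsection{A counterexample}

Some additional condition at the exceptional components is unavoidable.

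\begin{prop}\label{counter}
For every $p$ there are $X,D,Y$ with $\dim X_K=3$ which satisfy \textup{(O1)--(O3)} and for which $\pi_1^{\ab}(Y,E)\to\pi_1^{\ab}(X,D)$ is not injective.
\end{prop}
\begin{proof}
Let $k=\overline{\mathbf F}_p$ and $K=\Frac(W(k))(\mu_{p^5})$, so that $e=p^4(p-1)$ and $e'=p^5$. Put $N=e'+1$, which is prime to $p$.

\emph{The pair $(X,C)$.} Let $X$ be the blow-up of $\bfP^3_{\calO_K}$ at the point $o=(1:0:0:0)$ of the closed fiber. It is strictly semi-stable. Its closed fiber consists of the exceptional divisor $C_1\cong\bfP^3_k$, with coordinates $(\pi x_0:x_1:x_2:x_3)$, and the blow-up $C_2$ of $\bfP^3_k$ at $o$. If $H$ is the hyperplane class, then $rH-sC_1$ is very ample for $r>s>0$. Put
\[
G=(\pi x_0)^N+x_1^N+x_2^N+x_3^N,\qquad C_3=\{x_0=0\},\qquad C_4=\{x_0^N+G=0\}.
\]
The schemes $C_3$, $C_4$ and $C_3\cap C_4$ are smooth over $\calO_K$ and avoid $o$. So $C=C_1+\dots+C_4$ has simple normal crossings. The function $f=1+G/x_0^N$ is a unit on $U$. Let $\chi$ be the Kummer character given by $f^{1/p^5}$.

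\emph{The hypersurface.} For large $d$, let $Y\sim dH-NC_1$ be the strict transform of
\[
x_0^{d-N}G+Q=0,\qquad Q=x_0Q_{d-1}(x_1,x_2,x_3)+Q_d(x_1,x_2,x_3),
\]
where $Q_{d-1}$ and $Q_d$ are forms over $\calO_K$ of the indicated degrees with general reductions. The forms $Q$ define an immersion of $\bfP^3_k-\{o\}$. So, by Bertini's theorem, $C+Y$ has simple normal crossings along $X_k-C_1$. The same holds along $C_1$, since $Y_1$ is the Fermat surface $G=0$, which is smooth and transversal to the plane $C_1\cap C_2$. By properness it holds everywhere. Each $Y_j$ is connected by ampleness, hence irreducible. Thus $Y$ is as in Section~\ref{global}.

\emph{Condition \textup{(O1)}.} We check \eqref{van} even for all $0\le\Theta\le e'C$. Since $C_2\sim-C_1$, we have $\Theta\sim rH+sC_1$ with $|s|\le e'<N$ and $0\le r\le e'(N+1)$. So $Y-\Theta$ and $2Y-\Theta$ are ample for large $d$. The threefolds $C_1$ and $C_2$ lift to $W(k)$. By \cite[Corollaire 2.8]{DI87}, we therefore have $\rmH^q(C_j,\Omega^l_{C_j}\otimes\mathcal L^{-1})=0$ for $j=1,2$, $\mathcal L$ ample and $q+l\le1$. The sheaf $\Omega_j$ is a successive extension of $\Omega^1_{C_j}$, $\calO_{C_j}$ and the structure sheaves of the surfaces $C_i\cap C_j$, on which $\mathcal L^{-1}$ has no non-zero section either. This gives \eqref{van}.

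\emph{The conductor on $Y$.} In $K'_1$, the element $f-1=-Q/x_0^d$ has valuation at least $d-1$. For large $d$, $f$ is thus a $p^5$-th power in $K'_1$, and $\chi|_{K'_1}=0$.

\emph{The conductor on $X$.} We claim that $\sw_1\chi\ge4e-1$. We use a symbol computation as in \cite[Lemma 4.1]{BK86}. Let $\zeta$ be a primitive $p$-th root of unity. In $M=\widetilde{K_1}$, put
\[
x=f-1,\qquad u=1+(\zeta-1)^pT,\qquad w=u^{p^4},\qquad y=(w-1)f/x .
\]
The valuations of $x$, $w-1$ and $y$ are $N$, $e'+4e$ and $4e-1$. Put $g=-x(1+y)$, so that $1-g=wf$. The Steinberg relations $\{wf,g\}=0$ and $\{f,-x\}=0$ give
\[
\{f,1+y\}=-p^4\{u,g\}
\]
in the Milnor $K$-group of $M$. So $\{\chi,1+y\}\in\Br M$ is, up to sign, the class of the cyclic algebra $(u,g)$ of degree $p$. The extension $M(u^{1/p})/M$ is unramified of degree $p$, with residue equation $z^p-z=T$. The valuation $N$ of $g$ is prime to $p$, so $g$ is not a norm. Hence $\{\chi,1+y\}\ne0$, which proves the claim.

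\emph{The modulus.} Take $m_1=e+e'+1$ and $m_3=m_4=1$. Take $m_2$ prime to $p$ with $m_2\ge e+e'$ and $m_2\ge\dt_2(\chi|_V)$. Then (O2) and (O3) are empty, and $\chi|_V\in\fil_E\rmH^1(V)$. On the other hand,
\[
\dt_1\chi\ge4e-1>3e+1\ge m_1,
\]
so $\chi\notin\fil_D\rmH^1(U)$. Since \eqref{tame} is injective, the map $\fil_D\rmH^1(U)\to\fil_E\rmH^1(V)$ is not surjective, and its dual is not injective.
\end{proof}

\end{document}
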